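\documentclass[aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Sharp Bounds on the Angular Momentum per Quantum of Gravitons, Scalars, and Dark Photons Radiated from Binary Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp bounds on the angular momentum per quantum radiated by a Keplerian binary at leading multipole order. For gravitons from elliptic orbits, $\dot J/\dot N$ decreases strictly with eccentricity from $2\hbar$ to $(45\sqrt3\pi/124)\hbar\simeq1.9747\hbar$, a behavior previously seen only numerically. We also prove two inequalities conjectured by Page. For massless scalars and vectors the ratio decreases strictly from $\hbar$ to $\pi\hbar/(2\sqrt3)$. A field mass removes this degeneracy: at equal mass, a scalar quantum carries more angular momentum on average than a vector quantum, and scalar emission circularizes the orbit faster for the same shrinkage. For hyperbolic orbits the value $2\hbar$ reported by Hait and Mohanty does not hold for the full spectrum. The ratio vanishes as the inverse logarithm of the frequency threshold, with a coefficient that we find in closed form. We show that $2\hbar$ is recovered well above the periastron frequency, with an explicit and asymptotically optimal error bound that covers all ellipses and hyperbolae.
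\end{abstract}

\maketitle

\section{INTRODUCTION}

A boson light enough to be fuzzy dark matter~\cite{Hu} can have a Compton frequency below the orbital frequency of a binary pulsar such as the Hulse--Taylor system~\cite{HT}. The binary can then emit it along with gravitational waves. The energy and angular momentum lost to gravitational waves were computed by Peters and Mathews~\cite{PM} and by Peters~\cite{Peters}, and the corresponding losses to scalars and vectors are also known~\cite{Krause,Cardoso,Cheng,Chen}. The number of emitted quanta is harder to control, because it involves Bessel sums with no known closed form.

Page~\cite{Page} found that $F=2\hbar\dot N/\dot J$ is close to one for gravitons from elliptic orbits. He computed the end values $F=1$ at $e=0$ and $F=248/(45\sqrt3\pi)$ at $e=1$, and proposed that
\begin{equation}\label{pageconj}
1+\frac{e^2}{48}-\frac{3e^4}{128}<F<1+\frac{e^2}{48}
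\end{equation}
in between. Chung and Yang~\cite{CY} derived an exact power series for $F$. They concluded that $F$ is monotonic from plots of the truncated series and its derivatives, without an estimate of the remainder. Hait and Mohanty~\cite{HM} extended the question to other orbits and fields. They reported $\Delta J/\Delta N\simeq2\hbar$ for hyperbolic encounters, and $\dot J/\dot N\simeq\hbar$ for massless scalars and vectors, falling to zero as $e\to1$. Most recently, Good~\cite{Good} solved the photon problem for the parabola and discussed the neighboring orbits, including the infrared divergence of the hyperbolic photon count.

In this paper we replace the approximate statements by proved ones. We establish the monotonicity of $F$ and Eq.~\eqref{pageconj}, and we obtain the sharp range for dipole radiation. We then bound the angular momentum per quantum at each frequency, order the massive scalar and vector cases, and find the law that holds for hyperbolae. Two conclusions of Ref.~\cite{HM} have to be corrected: the hyperbolic ratio is not $2\hbar$, and the dipole ratio does not vanish as $e\to1$. All our results concern Newtonian orbits and the leading multipole. Only the total angular momentum enters, so no split into spin and orbital parts is needed.

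Section~\ref{sec:frame} sets up the mode decomposition and derives the bounds at fixed frequency. Gravitons from elliptic and hyperbolic orbits are treated in Secs.~\ref{sec:ell} and~\ref{sec:hyp}, and scalars and vectors in Sec.~\ref{sec:dip}. Section~\ref{sec:obs} turns to the orbital evolution, and Sec.~\ref{sec:concl} concludes. The Appendix proves the Bessel-function estimates. We set $c=1$.

\section{Quanta radiated by a Kepler source}\label{sec:frame}

Consider an orbit in the $X$--$Y$ plane with total mass $M$, reduced mass $\mu$, semi-major axis $a>0$ and eccentricity $e\neq0,1$. Define
\begin{equation}
x=e^2,\qquad \epsilon=|1-x|^{1/2},\qquad \omega_0=\sqrt{GM/a^3},\qquad \omega_p=\omega_0(1+e)^2/\epsilon^3 ,
\end{equation}
where $\omega_p$ is the angular velocity at periastron. For radiation of frequency $\omega$ we write
\begin{equation}
\nu=\omega/\omega_0,\qquad w=\omega/\omega_p,\qquad \Omega=\nu\epsilon^3=(1+e)^2w .
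\end{equation}
On an ellipse $\nu$ is a positive integer $n$. With $\theta=e\,d/de$ at fixed $\nu$, let
\begin{equation}
y=\begin{cases}J_n(ne),&e<1,\\ \exp(\pi\nu/2)K_{i\nu}(\nu e),&e>1,\end{cases}
\qquad\qquad \kappa=\frac{|\theta y|}{\nu\epsilon y}.
\end{equation}
Bessel's equation reads $\theta^2y=\nu^2\epsilon^2y$ in both cases.

The Fourier amplitudes of the position are proportional to $(\kappa,i)$. Those of $T_{ij}=\frac12d^2(x_ix_j)/dt^2$ are known~\cite{PM} and are collected in Eqs.~(39), (41) and (68) of Ref.~\cite{HM}. Up to a common constant, they take the same form on both conics:
\begin{equation}
T_{XX}=\frac yx(1-\Omega\kappa),\qquad T_{YY}=\frac yx(\Omega\kappa-1+x),\qquad T_{XY}=-i\frac yx\left[\Omega-(1-x)\kappa\right].
\end{equation}
The trace is $y$, and $T_{XX}-T_{YY}\mp2iT_{XY}=-(y/x)C_\pm$, where
\begin{equation}\label{Cpm}
C_\pm=2\Omega(\kappa\pm1)-(2-x)\mp2(1-x)\kappa .
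\end{equation}

A quantum in a multipole mode of azimuthal number $m$ carries angular momentum $m\hbar$ along the orbital axis~\cite{Thorne}. Quadrupole gravitons from a planar orbit have $m=2,-2,0$, as noted in this context in Ref.~\cite{CY}. Their numbers at frequency $\omega$ are proportional to the three terms of
\begin{equation}\label{gdef}
g\equiv T_{ij}T_{ij}^*-\tfrac13|T_{ii}|^2=\frac{y^2}{4x^2}\left(C_+^2+C_-^2+\tfrac23x^2\right).
\end{equation}
Dipole quanta have $m=\pm1$, with numbers proportional to $(\kappa\pm1)^2$. The mean angular momentum per quantum at this frequency, in units of $\hbar$, is therefore
\begin{equation}\label{R12}
R_2=\frac{2(C_+^2-C_-^2)}{C_+^2+C_-^2+\frac23x^2}\quad\text{(gravitons)},\qquad
R_1=\frac{2\kappa}{1+\kappa^2}\quad\text{(dipole quanta)}.
\end{equation}

Appendix~\ref{app:ric} proves that, for every $e$ and $\nu$,
\begin{equation}\label{lam}
\kappa=1+\frac{x\lambda}{2\Omega}\qquad\text{with}\qquad \frac{\Omega}{\Omega+1+x/4}<\lambda<1 .
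\end{equation}
It also proves that, at fixed $e$, $\kappa$ decreases strictly with $\nu$ and $\nu\kappa$ increases strictly. Substituting Eq.~\eqref{lam} in Eq.~\eqref{Cpm} gives
\begin{equation}
C_-=x\left[\lambda-1+\frac{(1-x)\lambda}{\Omega}\right],\qquad
C_+=4(\Omega-1)+x\left[3+\lambda-\frac{(1-x)\lambda}{\Omega}\right].
\end{equation}
Since $0<1-\lambda<(1+x/4)\lambda/\Omega$, the quantity $\Omega C_-/(x\lambda)$ lies between $-5x/4$ and $1-x$. Hence $|C_-|<5x/(4w)$. For $w>1$ we also have $C_+>4(\Omega-1)>4(1+e)^2(w-1)$. Equation~\eqref{R12} gives $2-R_2<4(C_-^2+x^2/3)/C_+^2$ and $1-R_1<(\kappa-1)^2/2$. Thus, on every ellipse and hyperbola,
\begin{align}
0<2-R_2&<\left(\frac{e}{1+e}\right)^4\frac{1}{(w-1)^2}\left(\frac1{12}+\frac{25}{64w^2}\right)\qquad(w>1),\label{spec2}\\
0<1-R_1&<\left(\frac{e}{1+e}\right)^4\frac1{8w^2}.\label{spec1}
\end{align}
As $w\to\infty$ we have $\lambda\to1$, $C_-\to0$ and $C_+\sim4\Omega$, so the constants $1/12$ and $1/8$ cannot be improved.

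Both bounds decrease with $w$, so they also hold for the average over all quanta above a threshold. For example, gravitons with $\omega\geq5\omega_p$ carry more than $1.993\hbar$ on average, whatever the eccentricity.

\section{Gravitons from elliptic orbits}\label{sec:ell}

The orbit-averaged rates are~\cite{PM,Peters,Page}
\begin{equation}
\dot N=\frac{8G}{5\hbar}\mu^2a^4\omega_0^5\,Q,\qquad Q=\sum_{n\geq1}ng,\qquad
\dot J=\frac{32G}{5}\mu^2a^4\omega_0^5\,\frac{1+7x/8}{(1-x)^2},
\end{equation}
so that $F=(1-x)^2Q/[2(1+7x/8)]$. The Taylor coefficients of $F$ do not have a fixed sign, and its total variation is only $1.3\%$. Our strategy is to express $Q$ through one sequence that can be bounded accurately, and then to factor $dF/dx$ so that only positive coefficients remain.

\subsection{Reduction to one sequence}

Define
\begin{equation}\label{dk}
b_k=\frac1{4^k}\binom{2k}{k},\qquad I_k=\frac2\pi\int_0^\infty\left(\frac{\sin\delta}{\delta}\right)^{2k}d\delta,\qquad d_k=2kb_kI_k .
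\end{equation}
Let $A=\sum_nny^2=\sum_ka_kx^k$ and $Q=\sum_kq_kx^k$. Appendix~\ref{app:sums} shows that $a_0=0$ and
\begin{align}
a_k&=\left(1-\frac1{2k}\right)a_{k-1}+\frac{d_k}4,\label{arec}\\
q_k&=\frac83a_k+(k+1)^2d_{k+2}-(k^2-k-1)\,d_{k+1}.\label{qrec}
\end{align}
The first values are
\begin{equation}\label{values}
\begin{aligned}
d_1,\dots,d_5&=1,\ 1,\ \tfrac{33}{32},\ \tfrac{151}{144},\ \tfrac{78095}{73728},\\
a_1,\dots,a_4&=\tfrac14,\ \tfrac7{16},\ \tfrac{239}{384},\ \tfrac{7435}{9216},\\
q_0,\dots,q_3&=2,\ \tfrac{139}{24},\ \tfrac{919}{96},\ \tfrac{61583}{4608}.
\end{aligned}
\end{equation}
These $q_k$ agree with Eq.~(2.16) of Ref.~\cite{CY}, whose function $G$ equals $Q/4$.

Set $\Lambda=2\sqrt3/\pi$ and define remainders $\rho_k,\alpha_k,\sigma_k$ by
\begin{equation}\label{rem}
\frac{d_k}\Lambda=1-\frac1{5k}+\frac{\rho_k}{k^2},\qquad
\frac{a_k}\Lambda=\frac k6+\frac1{15}+\alpha_k,\qquad
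\frac{q_k}\Lambda=\frac{31k+16}9+\sigma_k .
\end{equation}
The estimate we need, proved in Appendix~\ref{app:bounds}, is
\begin{equation}\label{rho}
0.01<\rho_k<0.027\qquad(k\geq5).
\end{equation}
From Eq.~\eqref{values}, $\alpha_0,\dots,\alpha_4$ are negative, $\alpha_4>-0.0017$, and to five decimals
\begin{equation}\label{sig03}
\sigma_0=0.03602,\qquad\sigma_1=0.03024,\qquad\sigma_2=0.01501,\qquad\sigma_3=0.00903 .
\end{equation}

Equation~\eqref{arec} becomes $\alpha_k=(1-\frac1{2k})\alpha_{k-1}+\rho_k/(4k^2)$. Since $\sum_{j\geq5}j^{-2}<2/9$, it follows that
\begin{equation}\label{alpha}
-0.0017<\alpha_k<0.0015\qquad(k\geq4).
\end{equation}
Equation~\eqref{qrec} becomes
\begin{equation}\label{sigk}
\sigma_k=\frac1{5(k+1)(k+2)}+\frac83\alpha_k+\frac{(k+1)^2}{(k+2)^2}\rho_{k+2}-\frac{k^2-k-1}{(k+1)^2}\rho_{k+1}.
\end{equation}
For $k\geq4$ we have $\frac{11}{25}\leq\frac{k^2-k-1}{(k+1)^2}<\frac{(k+1)^2}{(k+2)^2}<1$, and so
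\begin{equation}\label{sigb}
-0.022<\sigma_k<0.034\qquad(k\geq4).
\end{equation}

We also need the partial sums of $\sigma_j$. When Eq.~\eqref{sigk} is summed over $4\leq j\leq k-1$, with $k\geq5$, its last two terms telescope to
\begin{equation}
\frac{k^2}{(k+1)^2}\rho_{k+1}-\frac{11}{25}\rho_5+\sum_{i=6}^k\frac{\rho_i}i<0.0226+0.0045(k-5).
\end{equation}
The first two terms contribute at most $\frac1{150}+\frac{k-5}{210}+0.004(k-4)$. Adding the values in Eq.~\eqref{sig03}, we obtain
\begin{equation}\label{sigsum}
\sum_{j<k}\sigma_j<0.124+0.014(k-5)\qquad(k\geq5).
\end{equation}

\subsection{Monotonicity and sharp bounds}

Differentiating $F$ gives
\begin{equation}\label{Fprime}
\frac{dF}{dx}=\frac{(1-x)^2}{2(1+7x/8)^2}\left\{\left(1+\frac{7x}8\right)\left(\frac{dQ}{dx}-\frac{2Q}{1-x}\right)-\frac78Q\right\}.
\end{equation}
The coefficient of $x^k$ in the braces is $(k+1)q_{k+1}+\frac18(7k-23)q_k-\frac{15}4\sum_{j<k}q_j$. By Eq.~\eqref{rem} it equals $\Lambda t_k$, where
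\begin{equation}
t_k=\frac{k+1}9+(k+1)\sigma_{k+1}+\frac{7k-23}8\sigma_k-\frac{15}4\sum_{j<k}\sigma_j .
\end{equation}
Equations~\eqref{sig03} and~\eqref{sigb} give $t_0>0.03$, $t_1>0.05$, $t_2>0.09$, $t_3>0.04$ and $t_4>0.09$. For $k\geq5$, Eqs.~\eqref{sigb} and~\eqref{sigsum} give
\begin{equation}
t_k>\frac{k+1}9-\frac{15}8(0.022)(k-1)-\frac{15}4\left[0.124+0.014(k-5)\right]>0.036+0.017(k-5).
\end{equation}
Every $t_k$ is positive, so $dF/dx>0$ on $0\leq x<1$.

Because $\sigma_k$ is bounded, $(1-x)^2Q\to31\Lambda/9$ as $x\to1$, which reproduces Page's end value. We have proved that $\dot J/\dot N$ decreases strictly with $e$, and that
\begin{equation}\label{main}
\boxed{\ \frac{45\sqrt3\,\pi}{124}\,\hbar<\frac{\dot J}{\dot N}\leq2\hbar\qquad(0\leq e<1),\ }
\end{equation}
with both constants optimal.

To prove Eq.~\eqref{pageconj}, write
\begin{equation}
\left(1+\frac{7x}8\right)F=1+\frac{43x}{48}-\frac{x^2}{192}+U(x),\qquad U=O(x^3).
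\end{equation}
For $k\geq3$ the coefficient of $x^k$ in $U/(1-x)^2$ is
\begin{equation}
\tfrac12\left[q_k-q_2-(k-2)(q_2-q_1)\right]=(k-2)\,\frac\Lambda2\left[\sigma_1-\sigma_2+\frac{\sigma_k-\sigma_2}{k-2}\right].
\end{equation}
By Eqs.~\eqref{sig03} and~\eqref{sigb}, this lies between $-(k-2)/500$ and $(k-2)/70$. The coefficients of $x^3/(1-x)^2$ are $k-2$, so $-x^3/500<U<x^3/70$. Equation~\eqref{pageconj} is equivalent to the weaker statement $-21x^3/1024<U<3x^2/128$. It therefore holds for all $0<e<1$.

The same estimates control the distribution of $m$. By Eq.~\eqref{gdef}, the fraction of gravitons with $m=0$ is $A/(6Q)$. For every $k$ we have $3q_k-62a_k=\Lambda(\frac65+3\sigma_k-62\alpha_k)>0$, and $a_k/q_k\to3/62$. Hence
\begin{equation}\label{m0}
\dot N_0/\dot N<1/124 ,
\end{equation}
and this value is approached as $e\to1$.

\section{Gravitons from hyperbolic orbits}\label{sec:hyp}

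Let $v$ be the speed at infinity and $\varphi_0=\arccos(-1/e)$. The deflection angle $\chi$ satisfies $\sin(\chi/2)=1/e$. With $z=X+iY$, define
\begin{equation}
Z=\frac12\frac{d^2\bar z^2}{dt^2},\qquad W=\frac12\frac{d^2|z|^2}{dt^2}=v^2+\frac{GM}{|z|}.
\end{equation}
The quadrupole formula, resolved in $m$, reads
\begin{equation}\label{dNhyp}
dN_{\pm2}=K\left|\int\dot Z\exp(\pm i\omega t)\,dt\right|^2\frac{d\omega}\omega,\qquad
dN_0=\frac23K\left|\int\dot W\exp(i\omega t)\,dt\right|^2\frac{d\omega}\omega,
\end{equation}
with $K=G\mu^2/(5\pi\hbar)$. Both $\dot Z$ and $\dot W$ fall as $t^{-2}$. Since $W$ has the same limit at $t=\pm\infty$, the number $N_0$ is finite. The limits $Z_\pm$ of $Z$ differ: they obey $|Z_\pm|=v^2$ and $\bar Z_-Z_+=v^4\exp(-2i\chi)$.

We count the gravitons with $\omega>\omega_c$. Doing the frequency integral first gives a cosine integral,
\begin{equation}
N_2+N_{-2}=-2K\iint\dot Z(t)\dot{\bar Z}(t')\,{\rm Ci}(\omega_c|t-t'|)\,dt\,dt' .
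\end{equation}
The function ${\rm Ci}(u)-\ln u$ has a finite limit at $u=0$ and grows only logarithmically. Dominated convergence then gives, as $\omega_c\to0$,
\begin{equation}\label{Nlog}
\Delta N=2K|Z_+-Z_-|^2\ln\frac{\omega_0}{\omega_c}+O(1)=32Kv^4\frac{\epsilon^2}{e^4}\ln\frac{\omega_0}{\omega_c}+O(1).
\end{equation}
This is Weinberg's soft-graviton divergence~\cite{Weinberg}.

The difference of the two counts involves a sine integral instead, and converges:
\begin{equation}\label{Ndiff}
N_2-N_{-2}\to i\pi K\iint\dot Z(t)\dot{\bar Z}(t')\,{\rm sgn}(t-t')\,dt\,dt'
=2\pi K\,{\rm Im}\left[\int Z\,d\bar Z+\bar Z_-Z_+\right].
\end{equation}
In terms of the true anomaly $\varphi\in(-\varphi_0,\varphi_0)$ and $\eta=\exp(i\varphi)$, the equation of motion gives
\begin{equation}
\bar Z=-\frac{v^2}{\epsilon^2}\left(e^2+\tfrac52e\eta+2\eta^2+\tfrac12e\eta^3\right).
\end{equation}
Therefore
\begin{align}
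{\rm Im}\int Z\,d\bar Z&=\frac{v^4}{\epsilon^4}\int_{-\varphi_0}^{\varphi_0}\left[8+7e^2+\left(20e+\tfrac52e^3\right)\cos\varphi+9e^2\cos2\varphi+\tfrac32e^3\cos3\varphi\right]d\varphi\nonumber\\
&=\frac{2v^4}{\epsilon^4}\left[(8+7e^2)\varphi_0+(13+2e^2)\epsilon\right].
\end{align}
The boundary term is ${\rm Im}\,\bar Z_-Z_+=-4v^4\epsilon(e^2-2)/e^4$. Using $\Delta J=2\hbar(N_2-N_{-2})$, we find for every $e>1$
\begin{equation}\label{hypmain}
\boxed{\ \frac{\Delta J}{\Delta N}=\frac{\hbar\,[\gamma_2(e)+o(1)]}{\ln(\omega_0/\omega_c)}\longrightarrow0\qquad(\omega_c\to0),\ }
\end{equation}
where
\begin{equation}
\gamma_2(e)=\frac\pi4\left\{\frac{e^4}{\epsilon^6}\left[(8+7e^2)\varphi_0+(13+2e^2)\epsilon\right]-\frac{2(e^2-2)}\epsilon\right\}.
\end{equation}
At large eccentricity $\gamma_2\to7\pi^2/8$.

The first term of Eq.~\eqref{Ndiff} gives the known time integral of the angular momentum flux~\cite{Hansen}. The boundary term removes the part carried at exactly zero frequency~\cite{Damour,DHR}. Keeping that part would change $\gamma_2$, but the ratio would still vanish.

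Reference~\cite{HM} notes that the number spectrum diverges at $\nu=0$, yet quotes a finite ratio that tends to $2\hbar$ at large $e$. Equation~\eqref{spec2} shows how such a limit can arise. Any fixed lower limit $\nu_c>0$ on the integrals corresponds to $w=\nu_c\epsilon^3/(1+e)^2$, which tends to infinity with $e$. The ratio then tends to $2\hbar$ because only the high-frequency tail is counted.

What does carry over from the ellipse is the magnitude of $m$. As $\omega_c\to0$, the fraction of gravitons with $|m|=2$ tends to one, but they divide equally between the two signs.

\section{Non-gravitational quanta from binary stars}\label{sec:dip}

We now let the stars carry unequal scalar or vector charges per unit mass. As in Ref.~\cite{HM}, the orbit is taken to be Keplerian, with any long-range fifth force absorbed in $G$. The couplings cancel from all the ratios below.

\subsection{Massless scalars and vectors}

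For either spin, the number rate in the $n$th harmonic of an ellipse is proportional to~\cite{Krause,HM}
\begin{equation}
N_n=n\left[J_n'(ne)^2+\frac{\epsilon^2}{e^2}J_n(ne)^2\right].
\end{equation}
Appendix~\ref{app:sums} gives $\sum_nN_n=\frac12\sum_{k\geq0}d_{k+1}x^k$. The classical sum $\sum_ny^2=\frac12(\epsilon^{-1}-1)$ gives $\sum_nN_nR_1=(\epsilon/x)\,\theta\sum_ny^2=1/(2\epsilon^2)$. Hence
\begin{equation}
\frac{\hbar\dot N}{\dot J}=1+\sum_{k\geq2}(d_{k+1}-d_k)x^k=1+\frac{e^4}{32}+\frac{5e^6}{288}+\cdots .
\end{equation}
All these coefficients are positive. For $k\leq4$ this follows from Eq.~\eqref{values}. For $k\geq5$, Eq.~\eqref{rho} gives $(d_{k+1}-d_k)/\Lambda>1/[5k(k+1)]-0.027/k^2>0$. Since $d_k\to\Lambda$, the ratio $\dot J/\dot N$ decreases strictly with $e$, and
\begin{equation}\label{dipmain}
\boxed{\ \frac{\pi}{2\sqrt3}\,\hbar<\frac{\dot J}{\dot N}\leq\hbar\qquad(0\leq e<1),\ }
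\end{equation}
with both constants optimal. The lower constant, $0.9069$, agrees with the low-speed limit of Good's parabolic results~\cite{Good}.

The ratio thus does not vanish as $e\to1$. Each fixed harmonic has $R_1\to0$ in this limit, so a truncated mode sum would suggest that it does. The harmonics that matter, however, move out to $n\sim\epsilon^{-3}$.

On a hyperbola, the argument of Sec.~\ref{sec:hyp} applies with $Z=d\bar z/dt$ and $m=\pm1$. Now $\bar Z=i(v/\epsilon)(\eta+e)$, so that
\begin{equation}
|Z_+-Z_-|^2=\frac{4v^2}{e^2},\qquad{\rm Im}\int Z\,d\bar Z=\frac{2v^2}{\epsilon^2}(\varphi_0+\epsilon),\qquad{\rm Im}\,\bar Z_-Z_+=-\frac{2v^2\epsilon}{e^2}.
\end{equation}
Equation~\eqref{hypmain} then holds with $\gamma_2$ replaced by
\begin{equation}
\gamma_1(e)=\frac{\pi}{2\epsilon^2}\left(e^2\varphi_0+\epsilon\right).
\end{equation}

\subsection{Massive scalars and vectors}

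Let the field have mass $n_0\hbar\omega_0>0$, let $0<e<1$, and put $u=n_0^2/n^2$. The mass multiplies both the energy and the angular momentum of the $n$th harmonic by~\cite{Krause,Cheng,HM}
\begin{equation}
f_S=(1-u)^{3/2}\quad\text{(scalar)},\qquad f_V=(1-u)^{1/2}(1+u/2)\quad\text{(vector)},
\end{equation}
and these factors vanish for $u\geq1$. So $\dot J/(\hbar\dot N)$ is the mean of $R_1$ with weights $N_nf$. We call it $\mathcal R_S$ or $\mathcal R_V$, and write $\mathcal R_0$ for the massless value.

Because $\kappa>1$ decreases with $n$, $R_1$ increases strictly with $n$. We use Chebyshev's sum inequality. If positive weights $p_n$ are multiplied by a nondecreasing, nonconstant factor $h_n\geq0$, the mean of a strictly increasing sequence $r_n$ rises. The reason is that $\sum_{n,n'}p_np_{n'}(h_n-h_{n'})(r_n-r_{n'})>0$.

Both $f_V$ and $f_S/f_V=(1-u)/(1+u/2)$ increase with $n$ above threshold. Applying the inequality twice gives
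\begin{equation}\label{order}
\boxed{\ \frac\pi{2\sqrt3}<\mathcal R_0<\mathcal R_V<\mathcal R_S<1\ }
\end{equation}
for every mass and every $0<e<1$.

The functions $-u\,d\ln f/du$ equal $3u/[2(1-u)]$ for the scalar and $3u^2/[2(1-u)(2+u)]$ for the vector. Both increase with $u$. The ratio of $f$ at a larger mass to $f$ at a smaller mass is therefore nondecreasing in $n$, and $\mathcal R_S$ and $\mathcal R_V$ increase strictly with the mass. They tend to one by Eq.~\eqref{spec1}, applied at $w=n_0\omega_0/\omega_p$.

\section{Imprint of the spin of the field on the orbit}\label{sec:obs}

Timing measures $\dot E$ and $\dot J$ but not $\dot N$, so Eq.~\eqref{order} is not directly observable. It does have an observable counterpart. The ratio $\mathcal O=\omega_0\dot J/\dot E$ for dipole emission is the mean of
\begin{equation}
\frac{R_1}n=\frac2{n\kappa+n/\kappa}
\end{equation}
with weights $nN_nf$. Both $n\kappa$ and $n/\kappa$ increase with $n$, so this sequence decreases strictly. Chebyshev's inequality now gives $\mathcal O_S<\mathcal O_V<\mathcal O_0$, where $\mathcal O_0=\epsilon^3/(1+x/2)$ is the known massless value~\cite{Cardoso}.

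The orbital energy and angular momentum are $-\mu a^2\omega_0^2/2$ and $\mu a^2\omega_0\epsilon$. Balancing them against the dipole fluxes yields $de/d\ln a=\epsilon(\epsilon-\mathcal O)/(2e)$. For fields of equal mass we conclude that
\begin{equation}\label{circ}
\left(\frac{de}{d\ln a}\right)_S>\left(\frac{de}{d\ln a}\right)_V>\frac{3e(1-e^2)}{2(2+e^2)} .
\end{equation}
For the same decrease of $a$, scalar emission removes more eccentricity than vector emission, whatever the couplings. To use this as a test of the spin, one must isolate the dipole part of the evolution and know the mass of the field independently.

\section{CONCLUSIONS}\label{sec:concl}

We have determined in what sense a binary radiates $2\hbar$ per graviton and $\hbar$ per dipole quantum. Table~\ref{tab} collects the results. For bound orbits these values are upper limits. The ratio falls monotonically with eccentricity, by less than $1.3\%$ for gravitons and by less than $9.4\%$ for massless scalars and vectors. For unbound orbits the soft quanta drive the mean to zero, and the nominal values are recovered well above the periastron frequency, as quantified by Eqs.~\eqref{spec2} and~\eqref{spec1}.

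\begin{table}[h]
\begin{tabular}{llll}
\hline\hline
Radiated particle & Orbit & Ref.~\cite{HM} & $J/(\hbar N)$, this work\\
\hline
Graviton & Elliptic & $\simeq2$ & decreases from $2$ to $45\sqrt3\pi/124$\\
Graviton & Hyperbolic & $\simeq2$ & $\sim\gamma_2(e)/\ln(\omega_0/\omega_c)\to0$\\
Massless scalar, vector & Elliptic & $\simeq1$; $0$ as $e\to1$ & decreases from $1$ to $\pi/(2\sqrt3)$\\
Massless scalar, vector & Hyperbolic & -- & $\sim\gamma_1(e)/\ln(\omega_0/\omega_c)\to0$\\
Massive scalar, vector & Elliptic & -- & $\mathcal R_0<\mathcal R_V<\mathcal R_S<1$\\
\hline\hline
\end{tabular}
\caption{Mean angular momentum per quantum at leading multipole order.}
\label{tab}
\end{table}

Massless scalars and vectors give the same ratio because it depends only on the populations of the dipole modes. A mass weights the harmonics differently for the two spins, which produces the strict orderings in Eqs.~\eqref{order} and~\eqref{circ}. We have not included post-Newtonian corrections or higher multipoles. For fast orbits these can exceed the width of the interval in Eq.~\eqref{main}.

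\section{Data Availability}
The results are analytic, and no data or simulations were used.

\section{Appendix}

\subsection{Bounds on the logarithmic derivative}\label{app:ric}

We use a Riccati comparison, a classical tool for Bessel functions~\cite{Watson}. Put $s=-|\ln e|$, which increases toward $e=1$ on both conics. Then $y_{ss}=\nu^2\epsilon^2y$. Both $y$ and $y_s$ are positive for large negative $s$, and hence for all $s<0$. The function $h=y_s/(\nu y)=\epsilon\kappa$ obeys $h_s=\nu(\epsilon^2-h^2)$.

For a positive trial function $\bar h$,
\begin{equation}
\frac d{ds}\left[y\,(h-\bar h)\exp\left(\nu\int_{-1}^s\bar h\right)\right]=y\exp\left(\nu\int_{-1}^s\bar h\right)\mathcal D,\qquad \mathcal D=\nu(\epsilon^2-\bar h^2)-\bar h_s .
\end{equation}
The bracket vanishes as $s\to-\infty$, provided that $\bar h$ is bounded as $e\to0$ or grows at most as a power of $e$ as $e\to\infty$. All our trial functions have this property. If $\mathcal D$ has a fixed sign, then $h-\bar h$ has the same sign.

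Take $\bar h=\epsilon[1+x\bar\lambda/(2\Omega)]$. Using $\epsilon^2d/ds=(1-x)\theta$ and $(1-x)\theta\Omega=-3x\Omega$, we find
\begin{equation}
\mathcal D=\frac x{2\epsilon\Omega}\left[2\Omega(1-\bar\lambda)-2\bar\lambda-\frac x2\bar\lambda^2-(1-x)\theta\bar\lambda\right].
\end{equation}
For $\bar\lambda=1$ the bracket is negative. For $\bar\lambda=\Omega/(\Omega+1+x/4)$ it equals
\begin{equation}
x\bar\lambda(1-\bar\lambda)\left[\frac12+\frac{14+x}{4+x}\right]>0 .
\end{equation}
This proves Eq.~\eqref{lam}.

Now let $\nu'>\nu$ and apply the comparison at frequency $\nu'$. The choice $\bar h=h_\nu$ gives $\mathcal D=(\nu'-\nu)(\epsilon^2-h_\nu^2)<0$, so $\kappa$ decreases with $\nu$. The choice $\bar h=\nu h_\nu/\nu'$ gives $\mathcal D=\epsilon^2(\nu'-\nu^2/\nu')>0$, so $\nu\kappa$ increases.

\subsection{Taylor coefficients of the Bessel sums}\label{app:sums}

Here $y=J_n(ne)$. By Kapteyn's inequality~\cite{Watson}, the sums over $n$ converge uniformly in a complex neighborhood of each $e\in[0,1)$. They may therefore be differentiated and expanded term by term. The resulting power series have polynomially bounded coefficients, so they represent the sums on all of $[0,1)$.

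The standard series for $J_n^2$ and the standard value of the integral $I_k$ are
\begin{equation}
y^2=\sum_{k\geq n}b_k\frac{(-1)^{k-n}n^{2k}}{(k-n)!\,(k+n)!}x^k,\qquad
I_k=2k\sum_{n=1}^k\frac{(-1)^{k-n}n^{2k-1}}{(k-n)!\,(k+n)!}.
\end{equation}
Thus $\sum_ny^2/n=\sum_kb_kI_kx^k/(2k)$. The link between such sums and $I_k$ was suggested by Page and proved in Ref.~\cite{CY}; see also Ref.~\cite{Nikishov}.

Bessel's equation gives $(\theta y)^2+n^2\epsilon^2y^2=\frac12\theta^2(y^2)$, so that
\begin{equation}
P\equiv x\sum_nN_n=\sum_n\frac{(\theta y)^2+n^2\epsilon^2y^2}n=\frac12\sum_{k\geq1}d_kx^k .
\end{equation}
It also gives $\theta[(\theta y)^2]=n^2\epsilon^2\theta(y^2)$. Hence $\theta P=2(1-x)\theta A-2xA$, and comparing coefficients yields Eq.~\eqref{arec}.

Expanding Eq.~\eqref{gdef}, we have
\begin{equation}
x^2g=\epsilon^4\theta^2(y^2)-\epsilon^2(4-3x)\theta(y^2)+\frac{2\epsilon^2}{n^2}(\theta y)^2+\left(2-2x+\tfrac23x^2\right)y^2 .
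\end{equation}
Multiplying by $n$ and summing gives
\begin{equation}
x^2Q=(1-x)^2\theta^2A-(1-x)(4-3x)\theta A+\left(2x-\tfrac43x^2\right)A+2(1-x)P .
\end{equation}
The coefficient of $x^j$ on the right is
\begin{equation}
4j(j-2)a_j-(8j^2-30j+20)a_{j-1}+\left(4j^2-22j+\tfrac{80}3\right)a_{j-2}+d_j-d_{j-1}.
\end{equation}
Eliminating $a_j$ and then $a_{j-1}$ by Eq.~\eqref{arec} leaves $\frac83a_{j-2}+(j-1)^2d_j-(j^2-5j+5)d_{j-1}$. With $j=k+2$ this is Eq.~\eqref{qrec}.

\subsection{Bounds on the sequence $d_k$}\label{app:bounds}

The $I_k$ are normalized central Eulerian numbers. Estimates of the present kind, including an inequality equivalent to the monotonicity of $d_k$, go back to Lesieur and Nicolas~\cite{LN}; see also Ref.~\cite{AG}. We give a self-contained proof of Eq.~\eqref{rho}, taking $k\geq5$ throughout.

The remainder in Stirling's formula for $\ln k!$ lies between $\frac1{12k}-\frac1{360k^3}$ and $\frac1{12k}$. Therefore
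\begin{equation}\label{wallis}
-\frac1{8k}-\frac1{2880k^3}<\ln\left(\sqrt{\pi k}\,b_k\right)<-\frac1{8k}+\frac1{180k^3}.
\end{equation}
For $0\leq\delta<\pi$ put $\xi=\delta^2/3$. Euler's product for the sine gives
\begin{equation}
\tau\equiv-\ln\frac{\sin^2\delta}{\delta^2}=\sum_{j\geq1}c_j\xi^j,\qquad c_j=\frac{2\zeta(2j)}j\left(\frac3{\pi^2}\right)^j=1,\ \frac1{10},\ \frac2{105},\ \dots
\end{equation}

\emph{Upper bound.} We have $c_j\geq5^{1-j}/j$. This is an equality for $j=1,2$, and it holds for $j\geq3$ because $2(15/\pi^2)^3>5$. Hence $\sin^2\delta/\delta^2\leq(1-\delta^2/15)^5$ on $[0,\pi]$. We integrate this majorant up to $\sqrt{15}$, and use $|\sin\delta|\leq1$ for $\delta>\pi$:
\begin{equation}
I_k\leq\frac2\pi\left[\frac{\sqrt{15}}{(10k+1)b_{5k}}+\frac{\pi^{1-2k}}{2k-1}\right].
\end{equation}
With Eq.~\eqref{wallis} this gives
\begin{equation}
\frac{d_k}\Lambda<\frac{\exp\left(-\frac1{10k}+\frac{0.0056}{k^3}\right)}{1+\frac1{10k}}+\pi^{-2k}
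<1-\frac1{5k}+\frac1{40k^2}+\frac{0.0057}{k^3}+\pi^{-2k}.
\end{equation}
Since $k^2\pi^{-2k}<0.0003$, we obtain $\rho_k<0.027$.

\emph{Lower bound.} The series $5(1-\sqrt{1-2\xi/5})=\sum_j\bar c_j\xi^j$ has coefficients $1,\frac1{10},\frac1{50},\dots$. For $j\geq3$,
\begin{equation}
\frac{\bar c_{j+1}}{\bar c_j}=\frac{2j-1}{5(j+1)}>\frac3{\pi^2}\,\frac j{j+1}>\frac{c_{j+1}}{c_j}.
\end{equation}
So $c_j\leq\bar c_j$ for all $j$, which implies $\xi\geq\tau-\tau^2/10$ for $\xi\leq5/2$. For $\xi>5/2$ the same inequality is trivial.

Next, $\sqrt{\max(1-r,0)}\geq1-\frac r2-\frac{r^2}8-\frac{3r^3}8$ for all $r\geq0$. For $r\leq1$ this holds because the binomial coefficients from $r^3$ onward are negative and sum to $-3/8$. For $r>1$ the right side is negative. Taking $r=\tau/10$, we get
\begin{equation}
\delta(\tau)\geq\sqrt{3\tau}\left(1-\frac\tau{20}-\frac{\tau^2}{800}-\frac{3\tau^3}{8000}\right).
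\end{equation}
Dropping the range $\delta>\pi$ and integrating by parts,
\begin{equation}
I_k\geq\frac{2k}\pi\int_0^\infty\delta(\tau)\exp(-k\tau)\,d\tau\geq\sqrt{\frac3{\pi k}}\left(1-\frac3{40k}-\frac3{640k^2}-\frac{63}{12800k^3}\right).
\end{equation}
Equation~\eqref{wallis} implies $\sqrt{\pi k}\,b_k>1-\frac1{8k}+\frac1{128k^2}-\frac{0.0007}{k^3}$. Multiplying the two bounds gives
\begin{equation}
\frac{d_k}\Lambda>1-\frac1{5k}+\frac1{80k^2}-\frac{0.006}{k^3},
\end{equation}
so $\rho_k>0.01$. This completes the proof of Eq.~\eqref{rho}.

\begin{thebibliography}{99}
\bibitem{Hu} W.~Hu, R.~Barkana, and A.~Gruzinov, Phys. Rev. Lett. \textbf{85}, 1158 (2000).
\bibitem{HT} R.~A.~Hulse and J.~H.~Taylor, Astrophys. J. Lett. \textbf{195}, L51 (1975).
\bibitem{PM} P.~C.~Peters and J.~Mathews, Phys. Rev. \textbf{131}, 435 (1963).
\bibitem{Peters} P.~C.~Peters, Phys. Rev. \textbf{136}, B1224 (1964).
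\bibitem{Krause} D.~E.~Krause, H.~T.~Kloor, and E.~Fischbach, Phys. Rev. D \textbf{49}, 6892 (1994).
\bibitem{Cardoso} V.~Cardoso, C.~F.~B.~Macedo, and R.~Vicente, \emph{Eccentricity evolution of compact binaries and applications to gravitational-wave physics}, arXiv:2010.15151.
\bibitem{Cheng} \emph{Electromagnetic Radiation from Binary Stars Mediated by Ultralight Scalar}, arXiv:2401.00204.
\bibitem{Chen} \emph{Effects of dark dipole radiation on eccentric supermassive black hole binary inspirals}, arXiv:2510.08514.
\bibitem{Page} D.~N.~Page, \emph{Graviton Number Radiated During Binary Inspiral}, arXiv:2409.00305.
\bibitem{CY} Y.~Chung and H.~S.~Yang, \emph{Exact Results On the Number of Gravitons Radiated During Binary Inspiral}, arXiv:2409.14808.
\bibitem{HM} A.~Hait and S.~Mohanty, \emph{Determination of the Angular Momentum of Radiated Gravitons, Scalars, and Dark Photons from Binary Orbits}, arXiv:2608.02742.
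\bibitem{Good} M.~R.~R.~Good, \emph{Photon production at Kepler escape threshold}, arXiv:2610.25160.
\bibitem{Thorne} K.~S.~Thorne, Rev. Mod. Phys. \textbf{52}, 299 (1980).
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. \textbf{140}, B516 (1965).
\bibitem{Hansen} R.~O.~Hansen, Phys. Rev. D \textbf{5}, 1021 (1972).
\bibitem{Damour} T.~Damour, Phys. Rev. D \textbf{102}, 124008 (2020).
\bibitem{DHR} P.~Di~Vecchia, C.~Heissenberg, and R.~Russo, \emph{Angular momentum of zero-frequency gravitons}, arXiv:2203.11915.
\bibitem{Watson} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Chaps.~8 and 17.
\bibitem{Nikishov} A.~I.~Nikishov, \emph{On summation of Kapteyn series}, arXiv:1302.0978.
\bibitem{LN} L.~Lesieur and J.-L.~Nicolas, Eur. J. Combin. \textbf{13}, 379 (1992).
\bibitem{AG} G.~Ambrus and B.~G\'argy\'an, \emph{Estimates on the decay of the Laplace--P\'olya integral}, arXiv:2412.12835.
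\end{thebibliography}

\end{document}
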